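\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pimin}{\pi_{\min}}

\begin{document}
\title{Polar Codes for Synchronization Channels\\ without Guard Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that Ar\i{}kan's transform, with nothing inserted into the codeword, polarizes strongly over channels with insertions, deletions, and substitutions. Earlier proofs for constant error rates needed guard bands. The result covers every binary-input Dobrushin channel whose output lengths have exponential tails, any fixed number of traces, and finite-state memory. For a regular hidden-Markov input and any $\beta<1/2$, successive cancellation decoding has error probability at most $2^{-N^\beta}$ at a rate within $N^{-\mu}$ of the information rate, where $\mu>0$ depends only on $\beta$. Hence ordinary polar codes achieve the capacity of these Dobrushin channels. For a single trace, a second decoder attains the same error probability at gap $\eps$ in time $N\,\mathrm{poly}(\eps^{-1}\log N)$. The proof uses the bits already decoded as fingerprints that locate the pieces of the codeword in the output.
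\end{abstract}

\section{Introduction}

When a channel drops or inserts symbols, the receiver no longer knows which part of the output came from which part of the input. The study of such channels goes back to Gallager and Dobrushin~\cite{Gal,Dob}, and their trellis description was developed in~\cite{DM}; see~\cite{CR} for a survey. In DNA storage, the receiver may also hold several corrupted copies, or \emph{traces}, of one codeword.

Polar codes~\cite{Ari} were first analyzed for a small number of deletions, and strong polarization is known when that number is fixed~\cite{TFV}. For a constant deletion rate, Tal, Pfister, Fazeli, and Vardy~\cite{TPFV} proved that the standard transform polarizes \emph{weakly}: most conditional entropies tend to $0$ or $1$. This alone does not make the block error probability vanish. To obtain a code, they placed guard bands between blocks of the codeword, reaching an error probability of about $2^{-N^{1/3}}$ at length $N$. Pfister and Tal~\cite{PT} designed guard bands and a parser for the insertion deletion substitution (IDS) channel. Their method requires that long runs of zeros and of ones have distinguishable outputs. For the deletion channel, Arava and Tal~\cite{AT} reached about $2^{-\sqrt N}$, using guard bands at almost all levels and $O(N^4)$ decoding. The capacity-achieving concatenated codes of~\cite{Rub,PLW,Con} likewise separate their inner codewords by buffers. Polar codes without guard bands have been simulated~\cite{AP}, but to our knowledge it has remained open whether they achieve capacity, even on the deletion channel.

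The obstacle is quantitative. The position at which the outputs of the two halves of a codeword meet carries $O(\log N)$ bits. Revealing it changes the average conditional entropy by $O(N^{-1}\log N)$. That is harmless for weak polarization, but too large for a union bound over $N$ decisions.

We show that guard bands are unnecessary, because the decoder comes to know enough to synchronize by itself. Cut the input, in thought only, into short blocks. Successive cancellation (SC) decoding reveals the first transformed bit of every block, then the second bit of every block, and so on. Once $O(\log N)$ of the revealed bits of a block are unpredictable without its output and predictable with it, they single out that output within the whole received word. The proof has three parts. First, these fingerprints give false locations for only a few blocks, with overwhelming probability. Second, an approximate location is as useful as an exact one for almost all later bits. Third, the remaining levels of the transform correct the errors that are left.

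Our results concern \emph{regular processes}, defined in Section~\ref{sec:channels}. The main example is a regular hidden-Markov input sent through one of Dobrushin's channels. Below, $Z$ and $K$ are the Bhattacharyya and total variation parameters.

\begin{theo}\label{th:pol}
For each $\beta\in(0,1/2)$ there is a $\mu>0$, depending only on $\beta$, such that the following holds for every regular process and all large enough $N=2^n$. Let $\bU$ be the Ar\i{}kan transform of the $N$ inputs, $\bY$ the unsegmented output, and $\cH$ the entropy rate of the input given the output. Then
\[ Z(U_i|U^{i-1},\bY)\le 2^{-N^\beta} \]
for at least $(1-\cH-N^{-\mu})N$ indices $i$, and
\[ K(U_i|U^{i-1},\bY)\le 2^{-N^\beta} \]
for at least $(\cH-N^{-\mu})N$ indices $i$.
\end{theo}

\begin{theo}\label{th:code}
Let $\beta$ and $\mu$ be as above. Fix a channel with $T\ge1$ traces and an input that together form a regular process with information rate $\cI$. For all large enough $N=2^n$ and every $\eps\in[N^{-\mu},1]$, there is a polar code of length $N$, with no added symbols, whose rate is at least $\cI-\eps$ and whose encoding takes $O(N\log N)$ operations. Its average error probability is at most $2^{-N^\beta}$ under each of
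\begin{enumerate}
\item[(a)] SC decoding, which takes polynomial time;
\item[(b)] a decoder using $\bigl(N+N^{(T+1)\beta}\bigr)(n/\eps)^{O(T)}$ operations.
\end{enumerate}
For a Dobrushin channel, regular hidden-Markov inputs bring $\cI$ arbitrarily close to the capacity.
\end{theo}

The threshold $1/2$ is the same as for memoryless channels~\cite{ArT}, and it cannot be raised (Section~\ref{sec:proofs}). For fixed $\eps$, decoder (b) is quasi-linear for all $\beta<1/2$ when $T=1$, and for $\beta\le1/(T+1)$ in general. The multi-trace codes of~\cite{Con} are decoded in quadratic time.

The polynomial gap is measured from the information rate of a fixed input. We do not claim a polynomial gap to capacity itself. Our constants are far from practical, and we do not analyze the cost of designing the code. At a fixed gap, the codes of~\cite{PLW} have error probability $e^{-\Omega(N)}$ on repeat channels, which polar codes cannot match.

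Several ingredients are borrowed. Synchronizing on known, random-looking content is the idea behind watermark codes~\cite{DM} and synchronization strings~\cite{HS}; here that content is already part of the polar code. Conditioning on boundary states comes from~\cite{ST,ShT}, and revealing block boundaries from~\cite{TPFV}. Decoding across blocks one position at a time appears in~\cite{GNS}, which obtains a polynomial gap for hidden-Markov noise with a modified construction, and in~\cite{WSW}, where the blocks are physically separate.

Section~\ref{sec:channels} defines the model and gives a quantitative form of weak polarization. Section~\ref{sec:enc} describes the code. Section~\ref{sec:dec} analyzes an estimator aided by a genie, shows how the decoder can imitate it, and proves both theorems. Supporting proofs are in the Appendix.

\section{Channel models}\label{sec:channels}

\subsection{Regular processes and Dobrushin's channels}

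Let $\cS$ be a finite set of states and $\mathcal Y$ a finite alphabet. At step $i$, a process enters a state $S_i$ and produces an input bit $X_i$ and a tuple $Y_i=(Y_i^1,\dots,Y_i^T)$ of finite, possibly empty, strings over $\mathcal Y$. Given the past, the law of $(S_i,X_i,Y_i)$ is a fixed function of $S_{i-1}$. The process is \emph{regular} if the chain $(S_i)$ is irreducible, aperiodic, and stationary, and $\E\, e^{\theta|Y_1^t|}<\infty$ for some $\theta>0$ and all $t$. With $T=0$, this defines a regular hidden-Markov input.

The input is $\bX=(X_1,\dots,X_N)$. Trace $t$ is the concatenation
\[ \bY^t=Y_1^t\odot Y_2^t\odot\cdots\odot Y_N^t , \]
and the receiver sees only $\bY=(\bY^1,\dots,\bY^T)$. For $R\subseteq[T]=\{1,\dots,T\}$, let $\bY^R$ consist of the traces in $R$. Keeping only those traces gives another regular process. We drop any trace that is always empty, so that $m_t=\E|Y_1^t|>0$.

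A \emph{Dobrushin channel} draws each $Y_i$ independently from a law $p(\cdot|X_i)$; we always assume that the lengths have exponential tails. Examples are the deletion channel, the IDS channel of~\cite{PT}, the Poisson repeat channel, and their multi-trace versions. Any such channel forms a regular process with any regular hidden-Markov input. The same holds if the channel is modulated by its own stationary, irreducible, aperiodic finite Markov chain.

Logarithms are binary. The constants in $O(\cdot)$, and constants $c>0$, may depend on the process and on $\beta$, but not on $N$ or $\eps$. The exception is an exponent written $O(T)$, whose constant is absolute. We always take $n$ large enough. Let $\pi$ be the stationary law and $\pimin$ its least entry. An interval of steps is understood to include the states at both of its ends. We use three facts.
\begin{enumerate}
\item[(F1)] Disjoint intervals are independent given their end states.
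\item[(F2)] If events $F_1,\dots,F_k$ depend on disjoint intervals, then $P(\bigcap_l F_l)\le\prod_l \bigl(P(F_l)/\pimin\bigr)$.
\item[(F3)] Over $k$ consecutive steps, the output in trace $t$ has length in $[m_tk/2,\,2m_tk]$, except with probability $O(e^{-ck})$.
\end{enumerate}
The first is the Markov property. The second follows because $P(F|S=s)\le P(F)/\pimin$ for the state $S$ at the start of an interval. The third is Chernoff's bound: the logarithm of the Perron root of the tilted transition matrix is smooth near $0$, with derivative $m_t$ there~\cite[Sec.~3.1]{DZ}.

\subsection{Polarization of a single block}

Ar\i{}kan's transform $\cA$ is the identity at length one. If the two halves of $\mathbf x$ have transforms $\mathbf v'$ and $\mathbf v''$, then $\mathbf u=\cA(\mathbf x)$ is given by
\begin{equation}\label{eq:arikan}
u_{2j-1}=v_j'\oplus v_j'',\qquad u_{2j}=v_j''.
\end{equation}
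We call these the \emph{minus} and \emph{plus} steps, and put $\bU=\cA(\bX)$. For a bit $U$ and an observation $W$, let
\begin{align*}
Z(U|W)&=2\textstyle\sum_w\sqrt{P(0,w)P(1,w)},\\
K(U|W)&=\textstyle\sum_w|P(0,w)-P(1,w)|.
\end{align*}
The error probability $P_e$ of the best guess of $U$ satisfies $P_e\le H(U|W)$ and $2P_e\le Z(U|W)\le2\sqrt{P_e}$.

The posteriors $P(U_j|U^{j-1},\bY)$ are computed on a trellis~\cite{Wang,TPFV}. Each step of the process is represented by two matrices $M(0),M(1)$, indexed by a state and a position in each trace. An entry of $M(x)$ is the probability of the state transition, with input $x$ and with the symbols between the two positions as output. A minus step forms $\sum_v M'(u\oplus v)M''(v)$, and a plus step forms $M'(u\oplus v)M''(v)$ with $u$ known. If each trace has length at most $\ell$, all $N$ posteriors thus cost $O(N\log N)$ products of matrices of order $|\cS|(\ell+1)^T$. As usual, we count arithmetic operations and evaluations of the one-step law at unit cost.

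The next lemma gives a polynomial rate for the weak polarization proved in~\cite{TPFV}.

\begin{lemm}\label{lem:weak}
There is an absolute constant $\kappa\in(0,1/4)$ with the following property. For a regular process and $R\subseteq[T]$, put $h_j=H(U_j|U^{j-1},\bY^R)$. Then, for a constant $\cH_R$,
\begin{align*}
\tfrac1N\textstyle\sum_j\sqrt{h_j(1-h_j)}&=O(N^{-\kappa}),\\
\tfrac1N\textstyle\sum_j h_j&=\cH_R+O(N^{-1/2}).
\end{align*}
\end{lemm}
\begin{IEEEproof} See Appendix~\ref{app:weak}. \end{IEEEproof}

By the chain rule, $\cH_R=\lim H(\bX|\bY^R)/N$, the limit being over $N=2^n$. Thus $\cH=\cH_{[T]}$ and $\cI=\cH_\emptyset-\cH$.

\section{Encoding}\label{sec:enc}

\subsection{Blocks, rows, and columns}

Fix $\beta\in(0,1/2)$ and set
\[ \nu=(1/2-\beta)/2,\qquad\gamma=\kappa/288,\qquad\mu=\gamma\nu^2. \]
Given $\eps\in[N^{-\mu},1]$, let $N_0$ be the least power of two that is at least $(n/\eps)^{1/\gamma}$, and let $\Phi=N/N_0$. Then
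\begin{equation}\label{eq:N0}
N_0^{-\gamma}\le\eps/n,\qquad n\le N_0^{\kappa/4},\qquad N_0\le N^\nu .
\end{equation}

Divide the $N$ steps into $\Phi$ consecutive \emph{blocks} of length $N_0$. Block $b$ has input $\bX(b)$, output $\bY^R(b)$ in the traces $R$, and a pair of end states $\bS(b)$. Put $\bV(b)=\cA(\bX(b))$. \emph{Row} $j$ is the vector $(V_j(1),\dots,V_j(\Phi))$.

By induction on \eqref{eq:arikan}, $U_{(j-1)\Phi+k}$ is entry $k$ of the transform of row $j$. We write this index as $i=(j,k)$ and call $k$ its \emph{column}. Knowing $U^{i-1}$ amounts to knowing rows $1,\dots,j-1$ and the first $k-1$ entries of the transform of row $j$.

Let $\delta=N_0^{-\kappa}$. For any one block, define
\begin{align*}
h_j^R&=H\bigl(V_j(b)\,|\,V^{j-1}(b),\bY^R(b)\bigr),\\
g_j^R&=H\bigl(V_j(b)\,|\,V^{j-1}(b),\bY^R(b),\bS(b)\bigr).
\end{align*}
Then $g_j^R\le h_j^R$, and by the chain rule
\begin{equation}\label{eq:hg}
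\textstyle\sum_j(h_j^R-g_j^R)\le2\log|\cS| .
\end{equation}
Row $j$ is \emph{$R$-low} if $h_j^R\le\delta$, and \emph{$R$-high} if $g_j^R\ge1-\delta$.

\begin{lemm}\label{lem:rows}
The fractions of $R$-high and $R$-low rows are $\cH_R+O(N_0^{-\kappa/2})$ and $1-\cH_R+O(N_0^{-\kappa/2})$, respectively.
\end{lemm}
\begin{IEEEproof}
By Lemma~\ref{lem:weak} at length $N_0$, the fraction of rows with $\delta<h_j^R<1-\delta/2$ is $O(N_0^{-\kappa}\delta^{-1/2})=O(N_0^{-\kappa/2})$. By \eqref{eq:hg}, only $O(1/\delta)$ rows have $h_j^R-g_j^R>\delta/2$. Every other row is low or high. The two fractions now follow from the estimate for the mean of $h_j^R$.
\end{IEEEproof}

The binary digits of $k-1$, most significant first, list the $\log\Phi$ steps that produce column $k$, with $1$ standing for plus. Let $d(k)$ be the number of plus steps, and let
\[ \sigma(k)=\sum_{\text{minus steps}}2^{-(\text{number of earlier plus steps})}. \]
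If a number $\zeta$ is doubled at each minus step and squared at each plus step, the result is
\begin{equation}\label{eq:rec}
\bigl(2^{\sigma(k)}\zeta\bigr)^{2^{d(k)}} .
\end{equation}
Define $\bar d(k)$ and $\bar\sigma(k)$ in the same way, with plus and minus exchanged. Put $A=(\kappa/72)\log N_0-2$. Column $k$ is \emph{balanced} if
\[ d(k),\bar d(k)\ge(\beta+\nu)n\quad\text{and}\quad\sigma(k),\bar\sigma(k)\le A . \]
The next two lemmas adapt arguments of~\cite{ArT,ShT}.

\begin{lemm}\label{lem:cols}
The fraction of columns that are not balanced is $O(\eps/n)$.
\end{lemm}

\begin{lemm}\label{lem:high}
If row $j$ is $R$-high and column $k$ is balanced, then $K(U_i|U^{i-1},\bY^R)\le2^{-N^{\beta+\nu}}$ for $i=(j,k)$.
\end{lemm}
\begin{IEEEproof}[Proofs] See Appendices~\ref{app:cols} and~\ref{app:high}. \end{IEEEproof}

\subsection{Fingerprint rows}

Consider a row that is $[T]$-low and that, for every $R$, is either $R$-low or $R$-high. By Lemma~\ref{lem:rows}, such rows form a fraction $1-\cH-O(N_0^{-\kappa/2})$ of all rows. Assign to each a \emph{type}, namely an inclusion-minimal set $R$ for which it is $R$-low. Minimality gives the property that we need:
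\begin{equation}\label{eq:type}
\text{a row of type $R$ is $(R\setminus\{t\})$-high for all $t\in R$.}
\end{equation}
With one trace, a row of type $\{1\}$ is almost determined by the earlier rows and the output, and is almost uniform without the output.

Let $J=12Tn$. For each nonempty $R$, the first $J$ rows of type $R$ (all of them, if there are fewer) are its \emph{fingerprint rows}. They will carry no message bits.

Section~\ref{sec:genie} selects a set of \emph{usable} rows. It contains all rows of type $\emptyset$, and all but $O(\delta^{-1}\log N_0)$ of the non-fingerprint rows of each other type. Hence the fraction of usable rows is at least
\begin{equation}\label{eq:usable}
1-\cH-O(N_0^{-\kappa/2}).
\end{equation}

\subsection{The code}

We use the encoder of Honda and Yamamoto~\cite{HY}. The message set $\cM$ consists of the indices $(j,k)$ for which $j$ is usable and $\emptyset$-high, and $k$ is balanced. By Lemmas~\ref{lem:rows} and~\ref{lem:cols}, \eqref{eq:N0}, and \eqref{eq:usable},
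\begin{equation}\label{eq:rate}
|\cM|/N\ge\cH_\emptyset-\cH-O(\eps/n)\ge\cI-\eps .
\end{equation}
For $i\in\cM$, the bit $u_i$ is a message bit. For $i\notin\cM$, we set $u_i=1$ if and only if $\xi_i<P(U_i=1|U^{i-1}=u^{i-1})$. Here the $\xi_i$ are independent, uniform on $[0,1]$, and known to the decoder; they will be fixed at the end. Throughout, a bit conditioned on a null event is taken to be uniform.

The transmitted word is $\cA^{-1}(\mathbf u)$ and nothing else. The trellis with $T=0$ gives $O(N\log N)$ encoding. For a uniform input, the code is a coset of a linear polar code.

\section{Decoding}\label{sec:dec}

Until Section~\ref{sec:proofs}, the pair $(\bX,\bY)$ has the law of the regular process, and the decision on $U_i$ may use the true $U^{i-1}$. In particular, all earlier rows are known while row $j$ is decoded. We first estimate each bit $V_j(b)$ of a usable row, and then correct these estimates.

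In a row of type $\emptyset$, the estimate is the likelier value given $V^{j-1}(b)$. It is wrong with probability at most $\delta$. For the other rows, fix a nonempty type $R$ with more than $J$ rows, and let $j_R$ be its last fingerprint row. Put
\[ B=\lceil3N^\beta\rceil,\qquad\ell_t=2m_tN_0,\qquad\ell=\lceil\max_t\ell_t\rceil . \]

\subsection{The fingerprint test}

A \emph{candidate} $\bw$ consists of a nonempty substring of $\bY^t$ of length at most $\ell_t$, for each $t\in R$, together with the positions of these substrings. Write
\[ p_j(x|\mathbf v,\bw)=P\bigl(V_j(b)=x\,|\,V^{j-1}(b)=\mathbf v,\ \bY^R(b)=\bw\bigr), \]
which does not depend on $b$ or on the positions. We say that $\bw$ \emph{passes} for block $b$ if, in each fingerprint row $j$ of type $R$, the bit $V_j(b)$ is the likelier value under $p_j(\cdot|V^{j-1}(b),\bw)$. Ties are resolved in favor of $0$. We say that $\bw$ \emph{covers} $b$ if, for every $t\in R$, its substring contains a symbol of $\bY^t(b)$.

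For the analysis, call block $b$
\begin{itemize}
\item \emph{typical} if $\ell_t/4\le|\bY^t(b)|\le\ell_t$ for all $t\in R$;
\item \emph{faulty} if its own output $\bY^R(b)$ does not pass, or if
\begin{equation}\label{eq:skew}
\max_xP\bigl(V_j(b)=x\,|\,V^{j-1}(b),\bY^{R\setminus\{t\}}(b),\bS(b)\bigr)>\tfrac23
\end{equation}
for some fingerprint row $j$ of type $R$ and some $t\in R$;
\item \emph{ambiguous} if it is typical and not faulty, but some candidate that does not cover it passes;
\item \emph{sound} if it is typical, not faulty, and not ambiguous.
\end{itemize}
The first two properties depend on block $b$ alone. By (F3), a block is atypical with probability $O(e^{-cN_0})$. Its own output fails the test with probability at most $J\delta$. Let $h_2$ be the binary entropy function. By \eqref{eq:type} and Markov's inequality, each event \eqref{eq:skew} has probability at most $\delta/(1-h_2(1/3))\le13\delta$. Therefore
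\begin{equation}\label{eq:faulty}
P(b\text{ is faulty})=O(n\delta)=O(N_0^{-3\kappa/4}).
\end{equation}
Ambiguity depends on the entire output, but it is much rarer.

\begin{lemm}\label{lem:amb}
With probability $1-O(2^{-B})$, fewer than $(10T+1)B$ blocks are ambiguous.
\end{lemm}
\begin{IEEEproof}
By (F3), we may discard the event that some trace is longer than $\ell\Phi$. Suppose that at least $(10T+1)B$ blocks are ambiguous. For each such $b$, choose a passing candidate and a trace $t_b\in R$ in which that candidate contains no symbol of block $b$.

The \emph{span} of a substring is the interval of blocks from the one holding its first symbol to the one holding its last. The interior blocks of a span in trace $t$ have total length below $\ell_t$. So at most three of them are typical, and the span contains at most five typical blocks.

Join each ambiguous $b$ to every other ambiguous block that lies in one of its spans. Each block creates at most $5T$ edges, so the average degree is at most $10T$. By Tur\'an's theorem, there is an independent set $\cD$ of $B$ ambiguous blocks. For $b\in\cD$, no span of $b$ contains another member of $\cD$, and its span in trace $t_b$ does not contain $b$ itself.

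Record $\cD$, the traces $t_b$, and, for each chosen substring, its span, its offset in the span, and its length. A substring has at most $\Phi^2\cdot\ell\Phi\cdot\ell\le N^4$ such descriptions. Hence there are at most $(TN^{4T+1})^B$ records.

Now fix a record whose spans satisfy the two conditions above. We bound the probability that, for all $b\in\cD$, the described candidate exists and passes, and $b$ is not faulty. Condition on the end states of all blocks, on all blocks outside $\cD$, and on $\bY^{R\setminus\{t_b\}}(b)$ for each $b\in\cD$. This determines the strings of all the described candidates. By (F1), the vectors $\bV(b)$ with $b\in\cD$ are conditionally independent, and the sequential conditional laws of $\bV(b)$ are those appearing in \eqref{eq:skew} with $t=t_b$.

Reveal $\bV(b)$ one bit at a time. At a fingerprint row, the past determines the value required to pass. Either \eqref{eq:skew} holds, so that $b$ is faulty, or that value occurs with probability at most $2/3$. The probability for this record is thus at most $(2/3)^{JB}\le N^{-6TB}$. Summing over records gives at most $(T/N)^B\le2^{-B}$.
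\end{IEEEproof}

\subsection{The genie's lists}\label{sec:genie}

Many overlapping candidates may pass, and we do not try to choose among them. Given a list $\cL$ of candidates and a row $j>j_R$, estimate $V_j(b)$ by the value $x$ that maximizes
\begin{equation}\label{eq:mix}
\sum_{\bw\in\cL}p_j(x|V^{j-1},\bw)\prod_{j_R<l<j}p_l(V_l|V^{l-1},\bw),
\end{equation}
where $\bV=\bV(b)$ and ties go to $0$.

For $5\le b\le\Phi-4$, a genie who knows the block boundaries forms a list $\cL^*(b)$. It consists of the true output $\bY^R(b)$ and all other passing candidates that cover $b$ and lie within blocks $b-4,\dots,b+4$. The resulting estimate depends on those nine blocks only, and its error probability is the same for all such $b$. A row $j>j_R$ of type $R$ is \emph{usable} if this probability is at most $2\delta$.

\begin{lemm}\label{lem:mix}
All but $O(\delta^{-1}\log N_0)$ of the rows $j>j_R$ of type $R$ are usable.
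\end{lemm}
\begin{IEEEproof}
We use the standard bound for mixture prediction~\cite{MF}. Let $Q_j$ be \eqref{eq:mix} with $\cL=\cL^*(b)$, normalized to a law on $\{0,1\}$, and put $q_j=-\E\log Q_j(V_j)$. The normalizers telescope, and the list contains the true output, so
\[ \prod_{j>j_R}Q_j(V_j)\ge\frac1{|\cL^*(b)|}\prod_{j>j_R}p_j\bigl(V_j|V^{j-1},\bY^R(b)\bigr). \]
Also $|\cL^*(b)|\le1+\prod_{t\in R}\ell\,(|\bY^t(b)|+\ell)$. By Jensen's inequality, $\E\log|\cL^*(b)|=O(\log N_0)$. Taking logarithms and expectations, and using \eqref{eq:hg}, we get
\begin{equation}\label{eq:regret}
\textstyle\sum_{j>j_R}(q_j-g_j^R)=O(\log N_0).
\end{equation}

For $j>j_R$, the law $Q_j$ is a function of $V^{j-1}$, of $\bY^R(b)$, and of the outputs of other blocks. By (F1), those other outputs are independent of $\bV$ given $\bY^R(b)$ and $\bS(b)$. Cross-entropy is at least conditional entropy, so $q_j\ge g_j^R$. Thus the terms of \eqref{eq:regret} are nonnegative, and only $O(\delta^{-1}\log N_0)$ of them exceed $\delta$.

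Any other row of type $R$ has $q_j\le h_j^R+\delta\le2\delta$. A wrong estimate implies $-\log Q_j(V_j)\ge1$, so its probability is at most $q_j$.
\end{IEEEproof}

\subsection{The decoder's lists}

The decoder could list every passing candidate in the whole output. This would suffice for Theorem~\ref{th:pol}. To save time, it instead tracks the approximate position of the blocks.

Group the blocks into \emph{segments} of $n$ consecutive blocks, leaving out fewer than $n$ at the end. The position of a candidate or segment is the vector in $\mathbb Z^R$ that counts the symbols preceding it in each trace. Distances are in the maximum norm. Let $a_r$ be the position of segment $r$.

A segment \emph{matches} $z\in\mathbb Z^R$ if more than half of its blocks have a passing candidate within $n\ell$ of $z$. Put
\[ D=2n\ell,\qquad B'=(10T+2)B,\qquad M=2B'+1, \]
and let $z_r=a_r=0$ for $r\le0$. Once row $j_R$ is known, the decoder does the following for $r=1,2,\dots$
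\begin{enumerate}
\item It looks for a match within $2D$ of $z_{r-1}$.
\item If there is none, it looks for a match within $(M+1)D$ of the coordinatewise median of $z_{r-1},\dots,z_{r-M}$. It abandons the procedure if this step is needed more than $2B'$ times.
\item It lets $z_r$ be the first match found, or $0$ if there is none.
\item For each block $b$ of the segment, it lets $\cL(b)$ be the set of passing candidates within $2D$ of $z_r$.
\end{enumerate}
Lists that are not assigned are empty. The decoder's estimate of $V_j(b)$ is given by \eqref{eq:mix} with $\cL=\cL(b)$.

A segment is \emph{good} if all its blocks are typical and more than half are sound. Otherwise it is \emph{bad}.

\begin{lemm}\label{lem:track}
With probability $1-O(2^{-B})$, all of the following hold. Fewer than $(10T+1)B$ blocks are ambiguous. At most $B'$ segments are bad. For every sound block $b$ in a good segment, $\cL(b)$ is the set of all candidates that pass for $b$.
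\end{lemm}
\begin{IEEEproof}
Say that a segment is \emph{locally bad} if it has an atypical block, or if at least half of its blocks are faulty. By (F2), \eqref{eq:N0}, and \eqref{eq:faulty}, this has probability at most
\[ O(ne^{-cN_0})+2^n\bigl(O(N_0^{-3\kappa/4})\bigr)^{n/2}\le N^{-2}. \]
By (F2) again, $B$ or more segments are locally bad with probability at most $(\Phi N^{-2}/\pimin)^B\le2^{-B}$. Any other bad segment contains an ambiguous block. Together with Lemma~\ref{lem:amb}, this gives the first two claims.

By (F3), except with probability $O(Ne^{-cMnN_0})=O(2^{-B})$, every run of at most $Mn$ blocks has output length at most $Mn\ell$ in each trace. Assume that all these events hold.

Let segment $r$ be good. Each of its sound blocks has a passing candidate, namely its own output. Every passing candidate of a sound block covers that block, and so lies within $n\ell$ of $a_r$. It follows that segment $r$ matches $a_r$. Moreover, any majority of its blocks includes a sound one, so every match is within $D$ of $a_r$.

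We show by induction that $z_r$ is within $D$ of $a_r$ for each good $r$, counting $r\le0$ as good. It suffices to show that the search finds some match. If $r-1$ is also good, then $z_{r-1}$ is within $D+n\ell\le2D$ of $a_r$, and step 1 succeeds. Thus step 2 is needed only when $r$ or $r-1$ is bad, and the procedure is never abandoned.

In any case, at least $B'+1$ of the $M$ preceding segments are good. Their values $z$ are within $D+Mn\ell\le(M+1)D$ of $a_r$. Each coordinate of the median lies between two of these values. Hence $a_r$ is in the range of step 2, and the induction is complete.

Finally, all passing candidates of a sound block in a good segment $r$ are within $n\ell+D\le2D$ of $z_r$. They are therefore listed in step 4.
\end{IEEEproof}

\subsection{Connecting the genie and the decoder}

Let $\Omega$ be the event that the conclusions of Lemma~\ref{lem:track} hold for all types. Then $P(\Omega)=1-O(2^{-B})$. On $\Omega$, the errors in a row consist of a small exceptional set and a part that behaves like sparse independent noise.

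\begin{lemm}\label{lem:errors}
Let $\eta=N_0^{-\kappa/18}$. For each usable row there is a random set $E$ of blocks such that $P(\cD\subseteq E)\le\eta^{|\cD|}$ for every fixed set $\cD$. On $\Omega$, all but $O(nB)$ of the wrong estimates in that row are in $E$.
\end{lemm}
\begin{IEEEproof}
For type $\emptyset$, let $E$ be the set of wrong estimates and apply (F2).

For a nonempty type, let $E$ consist of those $b$ with $5\le b\le\Phi-4$ for which one of the blocks $b-4,\dots,b+4$ is atypical, or $b$ is faulty, or the genie's estimate is wrong. The event $b\in E$ depends on nine consecutive blocks. Its probability is $O(N_0^{-3\kappa/4})$, and hence at most $\pimin N_0^{-\kappa/2}$. Any set $\cD$ has at least $|\cD|/9$ members in one residue class modulo $9$. Applying (F2) to them gives the bound $\eta^{|\cD|}$.

On $\Omega$, set aside the ambiguous blocks, the blocks that are in no good segment, and the four blocks at each end. These number $O(nB)$. Any other $b\notin E$ is sound, so $\cL(b)$ is the set of all its passing candidates. This set contains the true output, and all its members cover $b$. The four blocks on either side of $b$ have total length at least $\ell_t$ in trace $t$, so no member extends beyond them. Hence $\cL(b)=\cL^*(b)$. The decoder's estimate equals the genie's, which is correct.
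\end{IEEEproof}

To decode the transform of a usable row, we apply min-sum SC decoding to the estimates. Block $b$ starts with the value $+1$ if its estimate is $0$, and $-1$ otherwise. From the values $\lambda',\lambda''$ of $v_k',v_k''$, the minus and plus steps form
\[ \operatorname{sgn}(\lambda'\lambda'')\min(|\lambda'|,|\lambda''|)\quad\text{and}\quad(-1)^{v_k'\oplus v_k''}\lambda'+\lambda'' . \]
In the plus step, $v_k'\oplus v_k''$ is known from the preceding bits. The decision is $0$ if the final value is positive, and $1$ otherwise. This completes decoder (b).

\begin{lemm}\label{lem:main}
With probability $1-O(2^{-B})$, the decision is correct at every index $(j,k)$ with $j$ usable and $k$ balanced.
\end{lemm}
\begin{IEEEproof}
We use a computation-tree argument, as in~\cite{Wib}. Multiply each value by $(-1)^v$, where $v$ is the true bit that it refers to. The starting value $\alpha_b$ is then $+1$ for a correct estimate and $-1$ for a wrong one. From values $\alpha',\alpha''$, a plus step produces $\alpha'+\alpha''$, and a minus step produces at least $\min(\alpha',\alpha'')$. An error requires a final value that is at most $0$.

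By induction, the final value in column $k$ is at least $\min_\Gamma\sum_{b\in\Gamma}\alpha_b$. Here $\Gamma$ ranges over the sets of blocks obtained by following one half at each minus step and both halves at each plus step. Write $d=d(k)$. Each $\Gamma$ has $2^d$ elements. The number of sets doubles at a minus step and is squared at a plus step, so by \eqref{eq:rec} it equals $2^{\sigma(k)2^d}$.

An error thus implies that at least half of the estimates in some $\Gamma$ are wrong. Since $2^d\ge N^{\beta+\nu}$ and $nB=o(N^{\beta+\nu})$, Lemma~\ref{lem:errors} shows that, on $\Omega$, at least a quarter of that $\Gamma$ lies in $E$. A union bound over $\Gamma$ and its subsets bounds the probability of this by
\[ \bigl(2^{\sigma(k)}\cdot2\cdot\eta^{1/4}\bigr)^{2^d}\le2^{-2^d}\le2^{-N^{\beta+\nu}}, \]
because $\sigma(k)\le A=\frac14\log(1/\eta)-2$. Summing over at most $N$ indices and adding $1-P(\Omega)$ proves the lemma.
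\end{IEEEproof}

\subsection{Proofs of the theorems}\label{sec:proofs}

\begin{IEEEproof}[Proof of Theorem~\ref{th:pol}]
Take $\eps=N^{-\mu}$. By \eqref{eq:N0}, \eqref{eq:usable}, and Lemma~\ref{lem:cols}, at least $(1-\cH-\eps)N$ indices have a usable row and a balanced column. At such an index, the decision in Lemma~\ref{lem:main} is a function of $(U^{i-1},\bY)$. So the best guess has $P_e=O(2^{-3N^\beta})$, and $Z\le2\sqrt{P_e}\le2^{-N^\beta}$. The statement about $K$ follows from Lemmas~\ref{lem:rows}, \ref{lem:cols}, and~\ref{lem:high} with $R=[T]$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:code}]
The rate is given by \eqref{eq:rate}. Compare the encoder with an ideal one that uses the same $\xi_i$, but draws the bits in $\cM$ from $P(U_i|U^{i-1})$. The ideal encoder gives $(\bX,\bY)$ the law of the regular process. Coupling the two encoders bit by bit, and using Lemma~\ref{lem:high} with $R=\emptyset$, they differ with probability at most
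\[ \textstyle\sum_{i\in\cM}K(U_i|U^{i-1})\le N2^{-N^{\beta+\nu}} . \]

Both decoders recompute the bits outside $\cM$ from the $\xi_i$ and the earlier decisions. A first error must therefore occur in $\cM$, with a correct past. Under the ideal encoder, Lemma~\ref{lem:main} bounds its probability by $O(2^{-B})$ for decoder (b). The SC decoder makes the best guess at each index, so its bound is $O(N2^{-B})$. We let it give up if a trace is longer than twice its mean length. This adds $O(e^{-cN})$ to the error probability and makes its trellis polynomial in size.

In both cases the total is at most $2^{-N^\beta}$ on average over $(\xi_i)$. By Markov's inequality and the slack in these bounds, one fixed choice of $(\xi_i)$ achieves $2^{-N^\beta}$ for both decoders.

We now count the operations of decoder (b). On the trellis of a single block, testing a match, forming a list, and computing all the estimates of a block each cost $(nN_0)^{O(T)}$. For each type, step 1 tests $(4D+1)^T$ points per segment. Step 2 tests at most $(2(M+1)D+1)^T$ points and runs at most $2B'$ times. Min-sum decoding and the bits outside $\cM$ cost $O(N\log N)$. The total is $(N+B^{T+1})(nN_0)^{O(T)}$, and $N_0\le2(n/\eps)^{1/\gamma}$.

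The statement about capacity is proved in Appendix~\ref{app:cap}.
\end{IEEEproof}

To see that the threshold $1/2$ cannot be raised, take a uniform input and an IDS channel with deletion probability $p>0$. If $i-1$ has $d$ ones in its binary expansion, then flipping $U_i$ alone flips a fixed set of $2^d$ inputs. With probability $p^{2^d}$ all of them are deleted, and then $U_i$ is uniform given $U^{i-1}$, $\bY$, and the deletion pattern. Hence $Z(U_i|U^{i-1},\bY)\ge p^{2^d}$. All but $o(N)$ indices have $d\le n/2+n^{2/3}$. So for $\beta>1/2$, only $o(N)$ indices have $Z\le2^{-N^\beta}$.

\appendix

\subsection{Proof of Lemma~\ref{lem:weak}}\label{app:weak}

We may assume $R=[T]$. We first compare a block of length $2N$, with law $P$, to two independent blocks of length $N$, with law $\tilde P$. Under $\tilde P$, the outputs of the two halves are observed separately. Let $e_i$ and $\tilde e_i$ be the entropies of $U_i$ given $U^{i-1}$ and the observation, under the two laws. We claim that
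\begin{equation}\label{eq:compare}
\textstyle\sum_{i=1}^{2N}|e_i-\tilde e_i|=O(\sqrt N).
\end{equation}

Let $L=\lfloor\sqrt N\rfloor$, and call the first $L$ steps of the second half the \emph{layer}. Under both laws, reveal the final state $s$ of the first half, the lengths of the traces of the first half, and all states, inputs, and output strings of the layer. This side information has entropy $O(L+\log N)$, since a string with finite mean length has finite entropy. Revealing it lowers each of the $2N$ conditional entropies. By the chain rule, it lowers their sum by at most $O(\sqrt N)$.

Let $s'$ be the final state of the layer. Given $(s,s')$, the first half, the layer, and the remaining steps are independent. The first half and the remaining steps have the same conditional laws under $P$ and $\tilde P$, and their outputs are now separated. The known inputs of the layer only add a known vector to $\bU$. So, under both laws, the $i$th lowered entropy is the mean of one and the same function $f_i(s,s')\in[0,1]$.

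The pair $(s,s')$ has law $\pi(s)P(S_L=s'|S_0=s)$ under $P$, and $\pi(s)\pi(s')$ under $\tilde P$. These laws differ by $O(e^{-cL})$ in total variation. Since $Ne^{-cL}=O(1)$, this proves \eqref{eq:compare}.

Under $\tilde P$, the chain rule gives $\tilde e_{2j-1}=h_j+\Delta_j$ and $\tilde e_{2j}=h_j-\Delta_j$. By \eqref{eq:compare}, the mean entropy therefore changes by $O(N^{-1/2})$ from length $N$ to length $2N$. Summing over doublings proves the second claim of the lemma.

For the first claim, we use the potential function method of~\cite{GX}. Write $h=h_j=h_2(p)$ with $p\le1/2$. Mrs.\ Gerber's lemma~\cite{WZ} states that $h_2(h_2^{-1}(x)*q)$ is convex in $x$, where $p*q=p(1-q)+q(1-p)$. Applying Jensen's inequality to each of the two independent copies gives $h+\Delta_j\ge h_2(p*p)$. The ratio
\[ \frac{h_2(p*p)-h_2(p)}{h_2(p)\,(1-h_2(p))} \]
is continuous and positive on $(0,1/2)$, and tends to $1$ at both ends. Thus $\Delta_j\ge c_0a$, where $a=h(1-h)$ and $c_0\in(0,1)$ is absolute.

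The function $\psi(x)=\sqrt{x(1-x)}$ is concave, with $\psi''=-1/(4\psi^3)$. On $[h-c_0a,\,h+c_0a]$ we have $\psi^2\le2a$. Hence, for $a>0$,
\begin{align*}
\psi(h+\Delta_j)+\psi(h-\Delta_j)&\le\psi(h+c_0a)+\psi(h-c_0a)\\
&\le2\sqrt a-\frac{c_0^2a^2}{4(2a)^{3/2}}=2\rho\,\psi(h),
\end{align*}
where $\rho=1-c_0^2/(16\sqrt2)$. For $a=0$, the resulting inequality is trivial.

Let $\Psi_n$ be the mean of $\psi(h_j)$ at length $2^n$. Since $|\psi(x)-\psi(y)|\le\sqrt{|x-y|}$, Jensen's inequality and \eqref{eq:compare} give
\[ \Psi_{n+1}\le\rho\Psi_n+O(2^{-n/4}). \]
Any positive $\kappa<\min\{1/4,\log(1/\rho)\}$ therefore works.

\subsection{Proof of Lemma~\ref{lem:cols}}\label{app:cols}

For a uniform column, the $n_1=\log\Phi\ge(1-\nu)n$ steps are independent fair signs. We have $(\beta+\nu)n=(1/2-\nu)n\le(1/2-\nu/2)n_1$. By Hoeffding's inequality and $\nu\le1/4$, the probability that $d(k)<(\beta+\nu)n$ is at most
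\[ e^{-\nu^2n_1/2}\le N^{-\nu^2/2}=O(\eps/n). \]

Let $G_l$ be the number of minus steps that are preceded by exactly $l$ plus steps. Then $\sigma(k)=\sum_{l\ge0}2^{-l}G_l$ and $P(G_l>x)\le2^{-x}$. If $G_l\le A(l+1)/4$ for all $l$, then $\sigma(k)\le A$. So
\[ P(\sigma(k)>A)\le\textstyle\sum_{l\ge0}2^{-A(l+1)/4}=O(N_0^{-\gamma}), \]
which is $O(\eps/n)$ by \eqref{eq:N0}. The same bounds hold for $\bar d$ and $\bar\sigma$ by symmetry.

\subsection{Proof of Lemma~\ref{lem:high}}\label{app:high}

Further observations can only increase $K$. We may thus reveal $\bY^R(b)$ and $\bS(b)$ for all $b$. Since $1-h_2((1+x)/2)\ge x^2/2$, an $R$-high row has
\[ K\bigl(V_j(b)\,|\,V^{j-1}(b),\bY^R(b),\bS(b)\bigr)\le\sqrt{2\delta}. \]
For large $N_0$, every value of $\bS(b)$ has probability at least $\pimin^2/2$. So, conditioned on any one value of $\bS(b)$, the parameter is at most $\zeta=2\sqrt{2\delta}/\pimin^2$.

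Condition on all the end states, which makes the blocks independent. Suppose that two independent bits have posterior biases $x'$ and $x''$. The minus step has bias $x'x''$. The plus step has mean absolute bias
\[ \tfrac12|x'+x''|+\tfrac12|x'-x''|\le|x'|+|x''| . \]
A common bound on $K$ is therefore squared at a minus step and at most doubled at a plus step. By \eqref{eq:rec} with the signs exchanged, the final parameter is at most $(2^{\bar\sigma(k)}\zeta)^{2^{\bar d(k)}}$. For a balanced column, $2^{\bar\sigma(k)}\zeta=O(N_0^{\kappa/72-\kappa/2})\le1/2$ and $2^{\bar d(k)}\ge N^{\beta+\nu}$. Averaging over the end states completes the proof.

\subsection{Inputs that approach capacity}\label{app:cap}

The argument follows~\cite{Dob,TPFV}. Let $C_q$ be the largest mutual information over $q$ uses of a Dobrushin channel. Revealing the output boundaries every $q$ inputs and applying Fano's inequality shows that the capacity is at most $C_q/q$.

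Draw independent words of length $q$ from a maximizing law, and follow each word by an extra $0$ with probability $1/2$. Take as states the proper prefixes of positive probability, together with one state for the extra symbol. This chain is irreducible. It is aperiodic because it has cycles of lengths $q$ and $q+1$. Its stationary version is thus a regular hidden-Markov input.

Among $N$ inputs there are at least $N/(q+1)-2$ complete words. Reveal their boundaries in the input and in each trace. The output lengths have mean $O(q)$, so this side information has entropy $O((N/q+1)\log q)$. With it, each complete word contributes $C_q$ to the mutual information. Hence
\[ \cI\ge\frac{C_q}{q+1}-O\Bigl(\frac{\log q}{q}\Bigr), \]
with a constant that depends only on the channel. Letting $q\to\infty$ completes the proof of Theorem~\ref{th:code}.

\end{document}
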